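# Homotopically equivalent simple loops on 2-bridge spheres in Heckoid orbifolds of arbitrary weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give the two tunnels of a 2-bridge link arbitrary weights $m,n\ge2$, and determine when powers of two essential simple loops on the bridge sphere are homotopic in the resulting orbifold. This family contains all 2-bridge link exteriors and all Heckoid orbifolds. For odd Heckoid orbifolds the result answers a question of Lee and Sakuma. The homotopy criterion known in the even case remains true with exactly one exception, which occurs for the figure-eight knot.

## 1. Introduction

Let $\mathbf S$ be the 4-punctured bridge sphere of a 2-bridge link. Lee and Sakuma found the essential simple loops on $\mathbf S$ which are null-homotopic in the link complement [3]. They then decided when two such loops are homotopic, first for $(2,p)$-torus links [4] and later for all other 2-bridge links [5, 6]. They solved the same problems for even Heckoid orbifolds [8, 9, 10].

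The problems were posed for odd Heckoid orbifolds too, but were left open there, because odd Heckoid groups are not one-relator groups [8, Question 2.1 and Remark 2.5(2)]. By the classification announced by Agol and proved in [1], these are the only remaining non-free Kleinian groups generated by two non-commuting parabolic transformations.

The purpose of this paper is to settle the problems for every slope and every pair of weights on the two tunnels, and for arbitrary powers of the loops (Main Theorem 2.1). This includes the odd Heckoid orbifolds. For link complements we quote the homotopy classification from [4, 6], and only the statement about powers is new. We also show that, apart from link complements and the trivial knot, loops of infinite order satisfy no new relation of this kind when the meridians are given any finite order $k\ge9$ (Theorem 2.3). We do not claim that 9 is optimal. Smaller orders remain unsettled, as do finite orders for link complements.

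As in [4], the main tool is a structure theorem for annular diagrams, obtained from the Euler count of small cancellation theory [11, Chapter V]. Our diagrams are dual to pictures over a free product (cf. [2]). We read their labels from straight lines in the plane, and this replaces the inductions on continued fractions in [3, 6].

Section 2 states the results, and Section 3 collects facts on lines and words. Section 4 proves the structure theorem. Sections 5 and 6 complete the proof of the main theorem.

## 2. Main result

Let $\mathbf S$ and $\mathbf O$ be the quotients of $\mathbb R^2-\mathbb Z^2$ by the groups generated by the $\pi$-rotations about the points of $\mathbb Z^2$ and of $(\frac12\mathbb Z)^2$, respectively. A line of slope $s\in\hat{\mathbb Q}=\mathbb Q\cup\{\infty\}$ projects to simple loops $\alpha_s$ in $\mathbf S$ and $\beta_s$ in $\mathbf O$, and $\alpha_s=\beta_s^2$ in $\pi_1(\mathbf O)$. Let $D$ be a loop around the puncture of $\mathbf O$; it represents a meridian. For $r\in\mathbb Q$ and integers $m,n\ge2$, put
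$$G=G(r;m,n)=\pi_1(\mathbf O)/\langle\langle\beta_\infty^m,\beta_r^n\rangle\rangle .$$
This is the fundamental group of the union of the orbifolds $\mathbf B(\infty;m)$ and $\mathbf B(r;n)$ of [7, Section 3]. Let $\mathbf S(r;m,n)$ be the covering orbifold corresponding to the image of $\pi_1(\mathbf S)$.

- $\mathbf S(r;2,2)$ is the exterior of the 2-bridge link $K(r)$.
- For $n\ge3$, $\mathbf S(r;2,n)$ is the Heckoid orbifold of index $n/2$. It is called even or odd according to the parity of $n$.

We write $\simeq$ for homotopy of unoriented loops in $\mathbf S(r;m,n)$, and $\sim$ for conjugacy up to inversion. The covering group of $\mathbf S\to\mathbf O$ preserves each $\alpha_s$ up to homotopy. Hence $\alpha_s^a\simeq\alpha_{s'}^{a'}$ if and only if $\beta_s^{2a}\sim\beta_{s'}^{2a'}$ in $G$. Since $GL(2,\mathbb Z)$ acts on $\mathbf O$, we may assume $m\le n$ and $0\le r\le1/2$.

For $v\in\hat{\mathbb Q}$, let $\Gamma_v(2)$ be the group generated by the reflections in the Farey edges ending at $v$. For $m\ge3$, let $\Gamma_v(m)$ be generated by the parabolic automorphism of the Farey tessellation which turns about $v$ by $m$ units. Put $\Gamma=\langle\Gamma_\infty(m),\Gamma_r(n)\rangle$.

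**Main Theorem 2.1.** *Let $2\le m\le n$, and let $r$ be rational with $0\le r\le1/2$.*

1. *If $s'\in\Gamma s$, then $\alpha_s\simeq\alpha_{s'}$.*
2. *The loop $\alpha_s$ has finite order if and only if $s\in\Gamma\{\infty,r\}$. The orders of $\beta_\infty$ and $\beta_r$ are $m$ and $n$, and $\alpha_\infty\simeq\alpha_r$ only when $m=n=2$.*
3. *Let $s,s'\notin\Gamma\{\infty,r\}$ lie in different $\Gamma$-orbits, and let $a,a'\ge1$. Then $\alpha_s^a\simeq\alpha_{s'}^{a'}$ if and only if, after moving $s,s'$ within their orbits and possibly exchanging $(s,a)$ with $(s',a')$, the pair $(s,s')$ occurs in the following table and $a'=\nu a$. Here $p\ge2$ is an integer.*

| $(m,n)$ | $r$ | $(s,s')$ | $\nu$ |
|---|---|---|---|
| $(2,2)$ | $1/p$ | $s\ne s'$ in $[\frac1{p-1},1]$ with $\frac1s+\frac1{s'}=p$ | $1$ |
| $(2,2)$ | $3/8$ | $(\frac16,\frac3{10})$, $(\frac34,\frac5{12})$ | $1$ |
| $(2,2)$ | $2/5$ | $(\frac27,0)$, $(\frac34,\frac12)$ | $3$ |
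| $(2,3)$ | $2/5$ | $(\frac5{11},\frac34)$ | $1$ |
| $(2,3)$ | $1/p$ | $(\frac1{2p},0)$ | $p$ |
| $(2,3)$ | $1/p$ | $(\frac3{3p-2},1)$ | $2$ |
| $(3,3)$ | $1/p$ | $(\frac1{2p},-\frac1p)$, $(\frac3{3p-2},\frac32)$ | $1$ |

The first row is the coincidence found in [4], and the second is due to [5]. For $m=2$, part (1) is known from [12, 7].

**Corollary 2.2.** *Let $r\in\mathbb Q$, let $m=2$, and let $n\ge3$ be odd.*

1. *$\alpha_s$ is null-homotopic in the odd Heckoid orbifold if and only if $s\in\Gamma\infty$.*
2. *$\alpha_s\simeq\alpha_{s'}$ if and only if $s'\in\Gamma s$, except when $n=3$ and $r\equiv\pm2/5\pmod1$. In that case exactly one pair of distinct orbits gives homotopic loops.*
3. *There is an upper-meridian-pair-preserving epimorphism from the group of $K(s)$ onto the odd Heckoid group if and only if $s$ or $s+1$ belongs to $\Gamma\infty$.*

*Proof.* Parts (1) and (2) are read off from the main theorem. The if part of (3) is [7, Theorem 2.3]. For the converse we argue as in the even case [8]. A meridian pair is defined up to order, inversion of its members and simultaneous conjugation. These operations carry the relator $\alpha_s$ to $\alpha_s$ or $\alpha_{s+1}$, up to $\sim$. So one of these loops is null-homotopic, and (1) applies. ∎

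Put $G_k=G/\langle\langle D^k\rangle\rangle$ and $G_\infty=G$.

**Theorem 2.3.** *Let $r\notin\mathbb Z$, $(m,n)\ne(2,2)$, $k\ge9$ and $s,s'\notin\Gamma\{\infty,r\}$. Then $\beta_s$ has infinite order in $G_k$. If $\beta_s^a\sim\beta_{s'}^{a'}$ in $G_k$ with $a,a'\ge1$, then the same holds in $G$.*

In particular, such a loop $\alpha_s$ is never peripheral, that is, homotopic to a power of a meridian. The hypothesis $(m,n)\ne(2,2)$ cannot be dropped (Remark 6.2).

## 3. Preliminaries

### 3.1. Codes

We have $\pi_1(\mathbf O)=F(x,y)\rtimes\langle Q\rangle$, where $x=\beta_\infty$ and $y=\beta_0$ generate the punctured torus group and the involution $Q$ inverts both. Put $R=yQ$ and $\rho_t=Qx^t$. These are involutions, $R\rho_t=yx^t$, and $\pi_1(\mathbf O)=\langle x,Q\rangle*\langle R\rangle$. We may take $D=Rx$, so that $D^2=yx^{-1}y^{-1}x$.

Regard a line of slope $s\in\mathbb Q$ missing $\mathbb Z^2$ as the graph of a function $\ell$. Its *code* is the periodic sequence of *labels* $t_j=\lfloor\ell(j+1)\rfloor-\lfloor\ell(j)\rfloor$. If $s$ has denominator $e$, then $\beta_s$ is represented by
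$$w_s=R\rho_{t_0}R\rho_{t_1}\cdots R\rho_{t_{e-1}}.$$
The letters $R$ correspond to the *columns* $\{j\}\times\mathbb R$. More generally, any finite sequence of integers is the code of a word in this way.

The labels of $\ell$ are $\lfloor s\rfloor$ or $\lceil s\rceil$, and their mean is $s$. The code is *balanced*: the sums of two blocks of equal length differ by at most 1. The reversed code is the code of the line rotated through $\pi$, so $w_s$ may be read in either direction. The *mirror symmetry* $(X,Y)\mapsto(X,X-Y)$ replaces each slope $s$ by $1-s$ and each label $t$ by $1-t$.

Let $E=\pi_1(\mathbf O)/\langle\langle x^m\rangle\rangle=A*\langle R\rangle$, where $A$ is dihedral of order $2m$.

**Lemma 3.1.** *Let $s,s'\in\mathbb Q$. If $s'\in\Gamma_\infty(m)s$, then $w_s\sim w_{s'}$ in $E$. Conversely, if $w_s^a\sim w_{s'}^{a'}$ in $E$ with $a,a'\ge1$, then $s'\in\Gamma_\infty(m)s$.*

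*Proof.* The group $\Gamma_\infty(m)$ is generated by $s\mapsto s+m$ and, if $m=2$, by $s\mapsto-s$. These do not change the code modulo $m$.

Conversely, by the conjugacy theorem for free products, the two codes agree modulo $m$ after a shift. If $m\ge3$, they agree exactly after a multiple of $m$ is added to $s'$, since each uses at most two consecutive integers. If $m=2$, they agree exactly after both slopes are moved into $[0,1]$. Now take means. ∎

After a change of basis, the lemma also applies with $(r,n)$ in place of $(\infty,m)$. This proves Main Theorem 2.1(1).

**Lemma 3.2.** *For $9\le k\le\infty$, the groups $A$ and $\langle R\rangle$ embed in $G_k$, and $w_r$ has order $n$ in $G_k$.*

*Proof.* We may assume that $k$ is finite. Put $\zeta=\exp(\pi\sqrt{-1}/m)$ and $\kappa=\sqrt{-1}\cos(\pi/k)/\sin(\pi/m)$, and note that $1+\kappa^2\ne0$. Represent $\pi_1(\mathbf O)$ in $PSL(2,\mathbb C)$ by
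$$x\mapsto\begin{pmatrix}\zeta&0\\0&\zeta^{-1}\end{pmatrix},\qquad y\mapsto\begin{pmatrix}\lambda&\kappa\\\kappa&(1+\kappa^2)/\lambda\end{pmatrix},\qquad Q\mapsto\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$
Then $\operatorname{tr}R=0$ and $\operatorname{tr}D=2\cos(\pi/k)$. If $r$ has denominator $p$, then $\operatorname{tr}w_r$ is a Laurent polynomial in $\lambda$ with nonzero terms of degrees $\pm p$. So it equals $2\cos(\pi/n)$ for some $\lambda\ne0$. This representation factors through $G_k$ and proves the lemma. ∎

The abelianization of $F(x,y)/\langle\langle x^m,w_r^n\rangle\rangle$ is the quotient of $\mathbb Z^2$ by $m[x]$ and $n[w_r]$, and $Q$ acts on it by $-1$. As $[x]$ and $[w_r]$ are linearly independent, $2[x]=\pm2[w_r]$ holds there only if $m=n=2$. With Lemma 3.2, this proves the second sentence of Main Theorem 2.1(2).

**Lemma 3.3.** *Suppose the code of $w_r^n$ is cyclically $B\,u\,B'\,u$, where $B,B'$ are blocks and $u$ is a label. For any integer $t$, the words with codes $B\,t$ and $B'\,(2u-t)$ are conjugate up to inversion in $G$.*

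*Proof.* Let $[B]$ be the word with code $B$, followed by one more $R$. The relation reads $[B']=\rho_u[B]^{-1}\rho_u$. So $[B']\rho_{2u-t}$ is conjugate to $[B]^{-1}\rho_u\rho_{2u-t}\rho_u=(\rho_t[B])^{-1}$. ∎

### 3.2. Special points

Let $0<r=q/p<1$ and $\mathbf r=(p,q)$. Write $\mathbf r=\mathbf r_1+\mathbf r_2$, where the vectors $\mathbf r_i=(p_i,q_i)$ correspond to the Farey parents $r_1<r<r_2$. Let $r_i^{(l)}$ be the slope of $\mathbf r_i+l\mathbf r$. The function $h(X,Y)=pY-qX$ satisfies $h(\mathbf r_1)=-1$ and $h(\mathbf r_2)=1$.

An *$r$-line* is a line $L$ on which $h$ has a constant value $h(L)\in\mathbb Z+\frac12$. The lattice points with $h=h(L)-\frac12$ and $h=h(L)+\frac12$ are its *lower* and *upper* points, together called *special*. They alternate from left to right: a lower point $z$ is followed by the upper point $z+\mathbf r_2$, and then by $z+\mathbf r$. Thus the columns of $w_r^n$ contain $2n$ special points. This is a lattice form of the decomposition $(S_1,S_2,S_1,S_2)$ of [3].

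Two lines *run together* over an interval $J$ of columns if no lattice point of these columns lies between them.

**Lemma 3.4.** *Let $L$ be an $r$-line.*

1. *Suppose an $r$-line $L'$ lies below $L$ and runs together with it over $J$. Then $J$ contains no lower point of $L$ and no upper point of $L'$. So it contains at most one special point of each.*
2. *Suppose a line of slope $s\le r_1^{(l)}$ runs together with $L$ over $J$. Then $J$ contains at most $2l+2$ special points of $L$. In case of equality, the first is lower and the last is upper. For $s\ge r_2^{(l)}$ the same holds with lower and upper exchanged.*

*Proof.* The points named in (1) lie between the two lines. If (2) fails for $s\le r_1^{(l)}$, then $J$ contains an upper point $z$ and the lower point $z+\mathbf r_1+l\mathbf r$. The line passes below the first and above the second, so $s>r_1^{(l)}$, a contradiction. The last assertion follows by mirror symmetry. ∎

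Let $\Omega$ be the set of rational numbers in $[2-m,m-1]$ outside the open interval $(r_1^{(n-2)},r_2^{(n-2)})$.

**Lemma 3.5.** *Every $\Gamma$-orbit other than those of $\infty$ and $r$ meets $\Omega$. If $m\le n=3$, a point of $\Omega$ in $(r_1,r_1^{(1)})$ is equivalent to no other point of $\Omega$.*

*Proof.* Consider the region $\Pi$ bounded by four Farey edges. Two of them join $\infty$ to $0,1$ if $m=2$, and to $-1,m-1$ if $m\ge3$. The other two join $r$ to $r_1,r_2$ if $n=2$, and to $r_1^{(1)},r_2^{(n-2)}$ if $n\ge3$. By Poincaré's theorem, $\Pi$ is a fundamental domain for $\Gamma$ (cf. [3, Lemma 7.1]).

As $\Pi$ is a union of Farey triangles, each orbit in $\hat{\mathbb Q}$ meets $\overline\Pi\cap\hat{\mathbb Q}$. This set is contained in $\Omega\cup\{\infty,r\}$, with equality if $m\le n=3$. A point of $(r_1,r_1^{(1)})$ is then interior to a free side of $\Pi$, which gives the last assertion. ∎

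## 4. Annular diagrams

Throughout this section, $0<r<1$, $n\ge3$, $9\le k\le\infty$ and $s,s'\in\Omega$. We suppose that, for some $a,a'\ge1$, one of the following holds in $G_k$:

- (i) $w_s^a=1$;
- (ii) $w_s^a\sim w_{s'}^{a'}$, and $w_s$ has infinite order.

Let $Z=Z_A\vee\mathbb{RP}^2$, where $Z_A$ is a complex with $\pi_1(Z_A)=A$. Thus $\pi_1(Z)=E$. There is a map to $Z$ from a compact connected planar surface $\Sigma$ with the following boundary. One or two *outer* components read the words in (i) or (ii). Each remaining, *inner*, component reads $w_r^{\pm n}$ or $D^{\pm k}$. Choose $\Sigma$ with the fewest inner components.

Make the map transverse to a projective line in $\mathbb{RP}^2$ which misses the base point. The arcs of the preimage pair off the letters $R$ on $\partial\Sigma$. We ignore closed components of the preimage.

**Lemma 4.1.** *The arcs cut $\Sigma$ into disks. No arc joins two letters on inner components from which the same word is read, one with and one against the boundary orientation.*

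*Proof.* We first claim that every simple loop $\gamma$ in $\Sigma$ whose image has finite order in $E$ bounds a disk in $\Sigma$. Such a loop cannot separate two outer components, by (ii). So one side of $\gamma$ contains only inner components, and $\gamma$ is trivial in $G_k$. Its image in $E$ is conjugate into a factor, and hence is trivial by Lemma 3.2. We can therefore replace that side by a disk. By minimality it contained no inner component, which proves the claim.

A loop parallel to a boundary component of a complementary region maps into a conjugate of $A$. If the region is not a disk, this loop has components of $\partial\Sigma$ on both sides, contrary to the claim.

Suppose an arc of the excluded kind joins distinct components. Their band sum is then trivial in $E$, contrary to the claim. Suppose it joins a component to itself. The nonempty reduced word $U$ between its ends then satisfies $U=U^{-1}$. So a simple loop in $\Sigma$ has image of order 2, again contrary to the claim. ∎

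Cap off $\partial\Sigma$ with disks, and let $M$ be the dual cell decomposition of $S^2$. It has a vertex for each region and an edge for each arc. Its faces are *outer faces*, *$r$-faces* and *$D$-faces*. A corner of a $D$-face carries $x^{\pm1}$, and every other corner carries some $\rho_t$. The product around each vertex is trivial in $A$. Hence no vertex has degree 1, and each vertex has an even number of corners of the form $\rho_t$.

By Lemma 4.1, a vertex of degree 2 has no $D$-corner. So its two labels are congruent modulo $m$. If one belongs to an $r$-face, they are equal, because that one is 0 or 1 and the other lies in $[2-m,m-1]$.

If all vertices have degree 2, then $M$ has only two faces. Since $s\ne r$, both are outer, and $w_s^a\sim w_{s'}^{a'}$ in $E$. Otherwise we erase all vertices of degree 2, merging their edges. Call a side of an $r$-face *exposed* if an outer face lies across it.

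Along an edge between an $r$-face and an outer face or $r$-face, the two corresponding lines run together after an integral translation. Two $r$-lines arising in this way are distinct, by Lemma 4.1. A side of a $D$-face consists of one column. So Lemma 3.4 gives:

> (∗) Each $r$-face carries $2n$ special points. An exposed side carries at most $2n-2$ of them, and any other side carries at most one.

A *thin triangle* is an $r$-face with three sides, exactly one of which is exposed. Its *apex* is the corner opposite that side.

**Theorem 4.2 (Structure Theorem).** *Case (i) is impossible. In case (ii), either $w_s^a\sim w_{s'}^{a'}$ in $E$, or $M$ has the following properties.*

1. *There is no $D$-face, and no edge has outer faces on both sides.*
2. *Every vertex has degree 4.*
3. *Every $r$-face is a thin triangle or a bigon with both sides exposed.*

*Proof.* Let $b(f)$ be the number of exposed sides of an $r$-face $f$. Let $e_1$ be the number of edges between an outer face and a $D$-face, and $e_2$ the number of edges with outer faces on both sides. Let $o\in\{1,2\}$ be the number of outer faces. Euler's formula gives
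$$\sum_v(\deg v-4)+\sum_{r\text{-faces}}(\deg f+b(f)-4)+\sum_{D\text{-faces}}(k-4)+e_1+2e_2=4o-8.\tag{†}$$
By (∗), $\deg f\ge6$ if $b(f)=0$, and $\deg f\ge3$ if $b(f)=1$. So the term of each $r$-face is nonnegative, and it vanishes only for the faces in (3).

If there is no $D$-face, all degrees of vertices are even, and every term on the left of (†) is nonnegative. Then $o=2$, every term vanishes, and the theorem follows. It remains to show that the left side is positive if there is a $D$-face.

Regard each term as a charge on its vertex, face or edge. Let each edge divide its charge equally between its ends. Let each $D$-face divide its charge equally among its corners, so that each receives more than $\frac12$.

A vertex of degree 3 has one or three $D$-corners. If it has three, its charge is now positive. The same is true if it has an outer corner, for then it is an end of an edge counted by $e_1$. The remaining vertices of degree 3 have one $D$-corner and two $r$-corners. We call them *poor*; their charge exceeds $-\frac12$. It suffices to pay $\frac12$ to each poor vertex without using any charge that came from $D$-faces.

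The *stem* of a poor vertex is the edge between its two $r$-corners. If a thin triangle lies along the stem, the poor vertex is its apex, and the other end of the stem has an outer corner. We pay as follows.

- If neither face along the stem is a thin triangle, each pays $\frac14$.
- If exactly one is, the other face pays $\frac12$.
- If both are, the other end of the stem pays $\frac12$.

We check that these payments are affordable. Let $f$ be an $r$-face of degree $d$ which is not a thin triangle. If $b(f)\ge1$, at most $d-2$ of its corners are poor, so it pays at most $(d-2)/2\le d+b(f)-4$.

If $b(f)=0$, suppose $P$ of its corners are poor, and $P'$ of these cost $\frac12$. Each of the latter is adjacent to a corner which is not poor. So $P'\le P$ and $P'\le2(d-P)$, whence $P+P'\le4d/3$. Thus $f$ pays $(P+P')/4\le d/3\le d-4$.

Finally, let a vertex $v$ pay for $j\ge1$ stems. Around each stem its consecutive corners are outer, triangle, triangle, outer. So $\deg v\ge3j$, and $\deg v\ne3$ by parity. If $\deg v\ge5$, then $\deg v-4\ge j/2$. If $\deg v=4$, then $j=1$, and $v$ has received 1 from an edge counted by $e_2$.

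All charges are now nonnegative, and every vertex with a $D$-corner has positive charge. This contradicts (†). ∎

By Lemma 3.5, this proves Main Theorem 2.1(2) for $r\ne0$ and $n\ge3$. It also proves Theorem 2.3, since a diagram without $D$-faces is a diagram over $G$.

## 5. Proof of Main Theorem 2.1(3) for $r\ne0$ and $n\ge3$

We allow $0<r<1$, so that the mirror symmetry is available. Suppose $s,s'\in\Omega$ lie in different orbits and $w_s^a\sim w_{s'}^{a'}$ in $G$. By Lemma 3.1, the diagram $M$ has properties (1)–(3) of Theorem 4.2. By (∗), every exposed side carries at least two special points. The sides of a triangle carry exactly $2n-2$, $1$ and $1$.

At a vertex with an outer corner, the two neighbouring corners belong to $r$-faces. If the opposite corner is outer, both of these faces are bigons. Otherwise both are triangles, and the opposite corner is an apex. Hence the two triangles along an unexposed side have their apices at opposite ends, and every vertex has an outer corner. As $M$ is connected, there are two possibilities. Either all $r$-faces are bigons, forming a closed *chain* between the two outer faces, or all are triangles, and we call $M$ a *strip*.

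Colour the faces in checkerboard fashion. Read those of one colour clockwise and the others counterclockwise, so that both faces along an edge read it in the same direction.

Fix an outer corner at a vertex $v$, on the outer face of slope $\sigma\in\{s,s'\}$. Let $f$ and $f'$ be the $r$-faces adjacent to this outer face before and after $v$, and let $g$ be the face at the opposite corner. Let $t,u,u',t'$ be the labels at $v$ of the outer face, $f$, $f'$ and $g$. The *defect*
$$\epsilon=t+t'-u-u'$$
is a multiple of $m$.

Choose the line $\ell$ of the outer face so that $v$ lies between columns 0 and 1. Place the $r$-lines $L,L'$ of $f,f'$ so that they run together with $\ell$ on the edges ending at column 0 and starting at column 1, respectively. The face $g$ shares with $f'$ an edge ending at column 0, and we place its line $\ell'$ to run together with $L'$ there. We have
$$\lfloor L'(1)\rfloor=\lfloor L(1)\rfloor+t-u,\qquad\lfloor\ell'(1)\rfloor=\lfloor L'(1)\rfloor+t'-u'.$$
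So on the edge shared by $g$ and $f$, the line $\ell'$ runs together with $L^*=L+(0,\epsilon)$. Put
$$\delta=h(L')-h(L),\qquad\delta'=h(L^*)-h(L'),\qquad\text{so that}\qquad\delta+\delta'=p\epsilon .$$
Two facts will be used.

- (a) If $t<u$, then $\delta<0$. This follows from the formula for $\lfloor L'(1)\rfloor$.
- (b) If $\sigma<r$, then $\delta\le0$. Indeed, $h$ decreases along $\ell$, which passes below an upper point of $L$ and later above a lower point of $L'$. Likewise, $\sigma>r$ implies $\delta\ge0$.

In a chain, these facts also apply to $\delta'$ and the other outer face.

**Lemma 5.1.** *After a mirror symmetry if necessary, $s,s'<r$, and at every vertex $u=u'=1$ and $\{t,t'\}=\{0,2-m\}$. Moreover $m\le3$.*

*Proof.* Some exposed side carries at least three special points, so one of $s,s'$ lies in $(r_1,r_2)$. Hence at every vertex one of $t,t'$ is 0 or 1. Each outer face shares a label with an $r$-face, so all its labels are at least $-1$. If $m=2$, they are at least 0. Therefore $\epsilon<0$ forces $m\le3$ and the stated labels. It remains to arrange that $s,s'<r$ and that $\epsilon<0$ at every vertex.

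*Suppose $M$ is a chain.* If all defects vanish, the product around each vertex is trivial already in $\pi_1(\mathbf O)$. Then $w_s^a\sim w_{s'}^{a'}$ modulo $w_r^n$ alone, contrary to Lemma 3.1. So, after a mirror symmetry, some defect is negative. At that vertex (a) gives $\delta,\delta'<0$, and hence $s,s'<r$ by (b).

Now $\delta,\delta'\le0$ at every vertex. If both vanished, each of $\ell,\ell'$ would run together with one $r$-line along two consecutive sides. These four sides carry $4n$ special points, whereas Lemma 3.4(2) allows at most $2(2n-2)$. So $\epsilon<0$.

*Suppose $M$ is a strip,* and consider a vertex with $\sigma<r$. By Lemma 3.4(2), the exposed sides of $f$ and $f'$ begin with a lower point and end with an upper point. So the side of $f$ after $v$ carries a lower point, and the side of $f'$ before $v$ carries an upper point. By Lemma 3.4(1), the $r$-line $\ell'$ lies above $L^*$ and below $L'$. Hence $\delta'<0$ and $\epsilon<0$.

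The same lemma shows that the side of $g$ after $v$ carries an upper point of $\ell'$. So the exposed side of $g$ begins with a lower point, and the outer face across it has slope less than $r$. The mirror statement holds if $\sigma>r$. By connectedness, $s$ and $s'$ lie on the same side of $r$, and the lemma follows. ∎

**Lemma 5.2.** *Suppose an outer face has slope $\sigma$ with $r_1<\sigma<r$. Then $\mathbf r=i\mathbf r_1+(1,1)$ for some $i\ge1$. Each side of this face lies strictly between an upper point and a later lower point of the adjacent $r$-line, and carries $c=2$ or $4$ consecutive special points between them. The period vector of the face is the sum, over its sides, of the vectors*
$$\mathbf d_2=(i+1)\mathbf r_1,\qquad\mathbf d_4=\mathbf r+(i+1)\mathbf r_1 .$$

*Proof.* At each corner of this face, $t=0$ and $u=u'=1$. Let $z_+$ be the lattice point immediately above $\ell$ in column 1. Then $z_-=z_+-(1,1)$ is immediately below $\ell$ in column 0. The line $L$ passes above $z_+$, and $L'$ passes below $z_-$.

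Let $z$ be the last lower point of $L$ in a column $\le0$. It is carried by the exposed side, so $\ell$ passes above it. Write $z_+-z=\lambda\mathbf r_1+\mu\mathbf r$ with integers $\lambda,\mu$. Since $h(z_+)\le h(z)$, we have $\lambda\ge0$. The slope of $z_+-z$ exceeds $\sigma>r_1$, so $\mu\ge1$. Its first coordinate is at most $p$. Hence $z_+=z+\mathbf r$.

Thus $z_+$ is a lower point of $L$, and $\ell$ passes above $z_+-\mathbf r$. Rotating through $\pi$, we see in the same way that $z_-$ is an upper point of $L'$, and that $\ell$ passes below $z_-+\mathbf r$. It follows that the vector
$$2\mathbf r-(1,1)=(2-p_1+q_1)\,\mathbf r+(p-q)\,\mathbf r_1$$
has slope greater than $\sigma$, and hence greater than $r_1$. This forces $p_1-q_1=1$. With $i=p-q$ we obtain $\mathbf r=i\mathbf r_1+(1,1)$ and $\sigma<r_1^{(1)}$. So each side carries at most four special points, by Lemma 3.4(2).

The columns of a side are exactly those strictly between the point $z_-$ of its initial vertex and the point $z_+$ of its terminal vertex. So $c$ is even, and passing along the side moves $z_-$ by $\mathbf r_1+\frac c2\mathbf r-(1,1)=\mathbf d_c$. ∎

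As noted in the proof of Lemma 5.1, we may assume $r_1<s<r$. There are two cases.

**Case 1.** *$r_1<s'<r$.*

If every exposed side carries four special points, then $s$ and $s'$ both equal the slope of $\mathbf d_4$, a contradiction. This excludes strips, and chains with $n\ge4$. So $M$ is a chain with $n=3$, and each bigon carries four special points on one side and two on the other. Both kinds of side occur on each outer face, because neither slope is $r_1$.

On a side with four special points, the second and third are an upper point $z$ and the lower point $z+\mathbf r_1$, and $\ell$ passes between them. Suppose the next such side comes after $N$ sides with two special points. Its point $z$ is then shifted by $\mathbf r+K\mathbf r_1$, where $K=(N+1)(i+1)$. So the slope of $\ell$ lies strictly between the slopes of $\mathbf r+(K\pm1)\mathbf r_1$.

Since $i+1\ge2$, only one value of $N$ occurs along each outer face, and this value is positive. Hence the two kinds of bigon alternate. The two period vectors are then equal, so $s=s'$, a contradiction.

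**Case 2.** *$s'\le r_1$.*

The sides of the $s'$-face carry two special points each. So $M$ is a chain and $2n-2\le4$, that is, $n=3$. Thus $s$ is the slope of the primitive vector $\mathbf d_4=(2i+1)\mathbf r_1+(1,1)$, and $a$ is the number of bigons.

Write $\mathbf r_1=(j,j-1)$, and let $W=0\,1^{j-1}$, where exponents denote repetition. Then $p=ij+1$ and $q=p-i$. The $r$-line having the origin as a lower point satisfies $\lfloor L(X)\rfloor=X-\lceil iX/p\rceil$ at integers $X$. So the code of $r$, read from a lower point, is $W^i1$. In the same way, the code of $s$ is $W^{2i+1}1$.

By Lemma 5.2, each side of the $s'$-face runs exactly from a lower point to the next upper point. Its $p_2=(i-1)j+1$ interior labels form the block $B=W^{i-1}0$. The following corner has label $2-m$. Hence the code of $w_{s'}^{a'}$ consists of $a$ copies of
$$W^{i-1}\,0\,(2-m).\tag{‡}$$

Suppose $i,j\ge2$. If $m=3$, the code contains both $1$ and $-1$, which is impossible. If $m=2$, it contains $000$. It also contains $11$ if $j\ge3$, and $101$ if $j=2$ and $i\ge3$, and neither is compatible with balance. The following possibilities remain.

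- $j=1$. Then $r=1/p$ and $s=1/(2p)$. The word with code (‡) is $w_0^p$ if $m=2$, and $w_{-1/p}$ if $m=3$.
- $i=1$. Then $r=(p-1)/p$ and $s=(3p-5)/(3p-2)$. The word is $w_0^2$ if $m=2$, and $w_{-1/2}$ if $m=3$.
- $i=j=m=2$. Then $r=3/5$ and $s=6/11$, and the word is $w_{1/4}$.

Applying the mirror symmetry to the last two, we obtain the last four rows of the table, with the stated ratios $a'/a$.

Conversely, $(W^i1)^3=B\,1\,B'\,1$, where $B'=1^{j-1}W^i1W^i$. The sequence $B'0$ is a cyclic permutation of $W^{2i+1}1$. Lemma 3.3 with $t=2$ shows that $w_s$ is conjugate up to inversion to the word with code (‡). So all the listed homotopies exist. The two slopes lie in different orbits by Lemma 3.5, since $r_1<s<r_1^{(1)}$. ∎

## 6. The trivial knot and link complements

### 6.1. The case $r=0$

The following proposition proves the main theorem for $r=0$. For $m=2$ and even $n$, compare [10].

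**Proposition 6.1.** *Let $r=0$, $m,n\ge2$ and $s,s'\notin\Gamma\{\infty,0\}$. Then $w_s$ has infinite order. If $w_s^a\sim w_{s'}^{a'}$ with $a,a'\ge1$, then $s'\in\Gamma s$ and $a=a'$.*

*Proof.* Consider the region bounded by the Farey edges from $\infty$ to $-1,m-1$ and from $0$ to $-1,1/(n-1)$. Its sides are paired by elements of $\Gamma$, so its translates cover the plane. The slopes $-1$, $m-1$ and $1/(n-1)$ are equivalent. So we may assume $s,s'\in[1/(n-1),m-1]$.

Here $G=(\mathbb Z_m*\mathbb Z_n)\rtimes\langle Q\rangle$, and $Q$ takes $w_s$ to a conjugate of its inverse. So we may work in the free product. The exponents of $x$ and $y$ in the cyclic word $w_s$ lie in $[1,m-1]$ and $[1,n-1]$. Hence it is cyclically reduced and has infinite order.

If $w_s^a$ is conjugate to $w_{s'}^{a'}$, the two positive cyclic words coincide, and $s=s'$. Suppose it is conjugate to $w_{s'}^{-a'}$. Exchanging $x$ and $y$ if necessary, assume $s\ge1$. All exponents of $y$ in $w_s$ are then 1, so those in $w_{s'}$ are $n-1$. If $n=2$, comparing the exponents of $x$ gives $s'=m-s\in\Gamma s$. If $n\ge3$, we get $s'=1/(n-1)$ and $s=m-1$. In every case $w_s\sim w_{s'}$, and comparing lengths gives $a=a'$. ∎

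### 6.2. The case $m=n=2$

Let $0<r\le1/2$. Link groups are torsion-free, and $\alpha_s$ is null-homotopic exactly when $s\in\Gamma\{\infty,r\}$ [3, Main Theorem 2.3]. This gives part (2). Distinct points of $\Omega=[0,r_1]\cup[r_2,1]$ lie in different orbits [3, Lemma 7.1]. Suppose $\alpha_s^a\simeq\alpha_{s'}^{a'}$ with distinct $s,s'\in\Omega$.

First let $r=1/p$. Since $w_r$ is conjugate to $y^px$, the group $G$ maps onto $G(0;2,p)$. There $w_0$ has finite order, while the other $w_s$ with $s\in\Omega$ do not. So $s,s'\in[1/(p-1),1]$. The proof of Proposition 6.1, with $x$ and $y$ exchanged, gives $1/s'=p-1/s$ and $a=a'$. These loops are indeed homotopic [4, Main Theorem 2.7].

For all other $r$ the link is hyperbolic, and we use the following results [6, Theorems 2.3 and 2.5].

- Distinct $s,s'\in\Omega$ give homotopic loops exactly for the pairs in the second row of the table.
- For $s\in\Omega$, the loop $\alpha_s$ is primitive (not a proper power), with four exceptions. It is the cube of a primitive element if $r=2/5$ and $s=2/7$ or $3/4$. It is the square of one if $(r,s)=(2/7,3/7)$ or $(3/7,2/7)$.

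In a hyperbolic link group, two elements with a common nontrivial power lie in one maximal abelian subgroup, which is $\mathbb Z$ or $\mathbb Z^2$. Write $\alpha_s$ and $\alpha_{s'}$ as the $e$-th and $e'$-th powers of primitive elements. These elements are then conjugate up to inversion, and $ea=e'a'$. If $e=e'$, we are in the second row. Otherwise we may assume $e'=1$, so that $\alpha_s\simeq\alpha_{s'}^e$ and $a'=ea$.

Suppose $e=2$. In the first homology group of the knot complement, the four punctures of $\mathbf S$ represent $1,1,-1,-1$. So every $\alpha_{s'}$ represents $0$ or $\pm2$. Exactly two of the three ways to split the punctures into pairs give $0$. The slopes $\infty,r,s$ are distinct modulo 2, so they realize all three splittings, and $\alpha_\infty,\alpha_r$ are trivial. Thus $\alpha_s$ represents $\pm2$, and it cannot be homotopic to $\alpha_{s'}^2$.

Suppose $e=3$, so that $r=2/5$. For each of the two values of $s$ there is at most one $s'\in\Omega$, by the first quoted result. The code $(00101)^2$ of $w_r^2$ can be written cyclically as
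$$00\cdot1\cdot010010\cdot1\qquad\text{and as}\qquad101\cdot0\cdot01010\cdot0 .$$
Lemma 3.3, with labels taken modulo 2, gives $w_0^3\sim w_{2/7}$ and $w_{3/4}\sim w_{1/2}^3$. This is the third row, and the proof of Main Theorem 2.1 is complete. ∎

**Remark 6.2.** For the trefoil, the conclusion of Theorem 2.3 fails for every finite $k$. Let $r=1/3$ and $m=n=2$. The element $z=y^3$ is inverted by $x$, so it commutes with $c=y^{-1}xyx\sim D^2$. The slope $s=(2i+1)/(3i+1)$ has code $(011)^i1$, so $w_s\sim(zc)^iyx$. For $i=2k$, this equals $z^kyxz^{-k}$ in $G_k$. Thus $\beta_s\sim\beta_1$ in $G_k$, although $\alpha_s\not\simeq\alpha_1$ in the trefoil complement.

## References

[1] H. Akiyoshi, K. Ohshika, J. Parker, M. Sakuma and H. Yoshida, *Classification of non-free Kleinian groups generated by two parabolic transformations*, Trans. Amer. Math. Soc. 374 (2021).

[2] W. A. Bogley and S. J. Pride, *Aspherical relative presentations*, Proc. Edinburgh Math. Soc. 35 (1992).

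[3] D. Lee and M. Sakuma, *Epimorphisms between 2-bridge link groups: homotopically trivial simple loops on 2-bridge spheres*, arXiv:1004.2571.

[4] D. Lee and M. Sakuma, *Homotopically equivalent simple loops on 2-bridge spheres in 2-bridge link complements (I)*, arXiv:1010.2232.

[5] D. Lee and M. Sakuma, *Homotopically equivalent simple loops on 2-bridge spheres in 2-bridge link complements (II)*, arXiv:1103.0856.

[6] D. Lee and M. Sakuma, *Homotopically equivalent simple loops on 2-bridge spheres in 2-bridge link complements (III)*, arXiv:1111.3562.

[7] D. Lee and M. Sakuma, *Epimorphisms from 2-bridge link groups onto Heckoid groups (I)*, arXiv:1205.4631.

[8] D. Lee and M. Sakuma, *Epimorphisms from 2-bridge link groups onto Heckoid groups (II)*, arXiv:1206.0429.

[9] D. Lee and M. Sakuma, *Homotopically equivalent simple loops on 2-bridge spheres in Heckoid orbifolds for 2-bridge links (I), (II)*, arXiv:1402.6870, arXiv:1402.6873.

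[10] D. Lee and M. Sakuma, *Simple loops on 2-bridge spheres in Heckoid orbifolds for the trivial knot*, arXiv:1502.04215.

[11] R. C. Lyndon and P. E. Schupp, *Combinatorial group theory*, Springer, 1977.

[12] T. Ohtsuki, R. Riley and M. Sakuma, *Epimorphisms between 2-bridge link groups*, Geom. Topol. Monogr. 14 (2008).
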